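\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A short proof of Wigner's theorem on Grassmann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geh\'er extended theorems of Wigner and Moln\'ar by determining all maps, bijective or not, on the rank-$n$ projections of a Hilbert space that leave $\tr PQ$ unchanged. We give a short proof of his theorem by reducing it directly to the rank-one case. In finite dimensions the reduction is an elementary eigenvalue inequality, whose equality case also yields the exceptional maps in dimension $2n$. In infinite dimensions it is Bessel's inequality. No topology of manifolds, no theory of two projections and no form of Chow's theorem is needed.
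\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $H$ is a complex Hilbert space, not necessarily separable, and $I$ is its identity operator. We write $P_n(H)$ for the \emph{Grassmann space} of orthogonal projections of rank $n$. The \emph{transition probability} of $P,Q\in P_n(H)$ is the number $\tr PQ$. For $n=1$ the maps that preserve it are described by the following classical theorem, which is the only result we quote beyond textbook facts.

\begin{theorem}[E.P. Wigner \cite{Wigner}; see \cite{Geher14} for this non-bijective form]\label{W}
If a map $\psi\colon P_1(H)\to P_1(H)$ satisfies $\tr\psi(p)\psi(q)=\tr pq$ for all $p,q\in P_1(H)$, then there is a linear or conjugate-linear isometry $U\colon H\to H$ with
$$
\psi(p)=UpU^* \qquad (p\in P_1(H)).
$$
\end{theorem}

Moln\'ar \cite{Molnar01,Molnar08} extended this to maps on $P_n(H)$ that preserve all $n$ principal angles between subspaces. Geh\'er then showed that a single number suffices, namely $\tr PQ$, which is the sum of the squared cosines of these angles.

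\begin{maintheorem}[G.P. Geh\'er \cite{Geher17}]
Let $2\leq n<\dim H$, and let $\varphi\colon P_n(H)\to P_n(H)$ be any map such that
\begin{equation}\label{trpres}
\tr\varphi(P)\varphi(Q)=\tr PQ \qquad (P,Q\in P_n(H)).
\end{equation}
Then there is a linear or conjugate-linear isometry $V\colon H\to H$ such that either
\begin{equation}\label{regular}
\varphi(P)=VPV^* \qquad (P\in P_n(H)),
\end{equation}
or $\dim H=2n$ and
\begin{equation}\label{perpregular}
\varphi(P)=I-VPV^* \qquad (P\in P_n(H)).
\end{equation}
\end{maintheorem}

The proof in \cite{Geher17} starts from a linear extension $\Phi$ of $\varphi$ constructed by Moln\'ar. For $\dim H=2n$ it shows that $\varphi$ preserves adjacency of subspaces, using invariance of domain, the two projections theorem and the dimensions of certain manifolds, and then applies Chow's theorem \cite{Chow}. The other dimensions are reduced to this one with the help of Theorem~\ref{W}.

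Several other routes are known. Pankov \cite{Pankov18,Pankov19} obtained more general results from the geometry of Grassmannians. Qian, Wang, Wu and Yuan \cite{QWWY} gave an operator-algebraic proof that works in semifinite factors. It first establishes the preservation of commutativity and of certain inclusions, and it excludes the case $\dim H=2n$. Linear maps preserving $P_n(H)$ are studied in \cite{AC,SCM,Stormer}, and Plevnik \cite{Plevnik} has classified them without assuming injectivity. Plevnik and Rani \cite{PR} recently determined the isometries of $P_n(H)$ for all Schatten norms, relying on \cite{Geher17} for the Hilbert--Schmidt norm.

The proof given here does not track any relation between pairs of subspaces, such as adjacency or commutativity. In finite dimensions we pull a rank-one projection $q$ back by $\Phi$. The operator $A=\Phi^{-1}(q)$ visibly satisfies
$$
\tr A=\tr A^2=1, \qquad 0\leq \tr AP\leq 1 \quad (P\in P_n(H)),
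$$
and these conditions alone determine its eigenvalues (Lemma~\ref{eigen}). This handles the cases $\dim H<2n$, $\dim H=2n$ and $2n<\dim H<\infty$ together. In infinite dimensions a limit argument shows that $\Phi$ is positive, which is enough.

The linear extension (Lemma~\ref{ext}) is due to Moln\'ar, and we include its proof. Finishing with Theorem~\ref{W} follows \cite{Geher17}. Passing from a preserver of $P_n(H)$ to its adjoint, which here is $\Phi^{-1}$, is a known duality from the study of preservers of generalised numerical ranges; see Li and Tsing \cite{LT} and the survey \cite{Li}. Indeed, the last condition displayed above says that the $n$-numerical range $\{\tr AP: P\in P_n(H)\}$ lies in $[0,1]$. What is new here, to our knowledge, is that Lemma~\ref{eigen} and the positivity argument can replace all the intermediate steps of the earlier proofs. With the real version of Theorem~\ref{W}, the same proof applies to real Hilbert spaces.

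\section{Proof of Main Theorem}

Let $F_s(H)$ denote the real vector space of self-adjoint operators of finite rank on $H$, with the inner product $\tr AB$. We will use the fact that $\tr qP\in[0,1]$ for every projection $P$ and every $q\in P_1(H)$: this number equals $\|Px\|^2$, where $x$ is a unit vector in the range of $q$.

\begin{lem}[L. Moln\'ar \cite{Molnar01,Molnarbook}]\label{ext}
The map $\varphi$ extends to a real-linear map $\Phi\colon F_s(H)\to F_s(H)$ such that
\begin{equation}\label{iso}
\tr\Phi(A)\Phi(B)=\tr AB, \qquad \tr\Phi(A)=\tr A \qquad (A,B\in F_s(H)).
\end{equation}
\end{lem}

\begin{proof}
Any $p_0\in P_1(H)$ belongs to a family $p_0,\dots,p_n$ of mutually orthogonal rank-one projections. If $E$ is their sum, then $E-p_j\in P_n(H)$ for each $j$, and
$$
p_0=\frac1n\sum_{j=0}^n(E-p_j)-(E-p_0).
$$
By the spectral theorem, $P_n(H)$ therefore spans $F_s(H)$. For real numbers $t_j$ and $P_j\in P_n(H)$, put $\Phi(\sum t_jP_j)=\sum t_j\varphi(P_j)$. By \eqref{trpres},
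$$
\tr\Big(\sum t_j\varphi(P_j)\Big)^2=\tr\Big(\sum t_jP_j\Big)^2,
$$
so $\sum t_jP_j=0$ implies $\sum t_j\varphi(P_j)=0$. Hence $\Phi$ is well defined and linear. Both identities in \eqref{iso} hold on $P_n(H)$, and so on its span.
\end{proof}

\subsection{The finite-dimensional case}

Suppose that $d=\dim H<\infty$, and note that $d\geq3$.

\begin{lem}\label{eigen}
Let $A\in F_s(H)$ satisfy $\tr A=\tr A^2=1$ and $0\leq\tr AP\leq1$ for all $P\in P_n(H)$. Then either $A\in P_1(H)$, or $d=2n$ and $\frac1nI-A\in P_1(H)$.
\end{lem}

\begin{proof}
Let $a_1\leq\dots\leq a_d$ be the eigenvalues of $A$, and let $m=\min\{n,d-n\}$. Since $\tr A(I-P)=1-\tr AP$, the operator $A$ has non-negative inner product with every projection of rank $n$ or $d-n$. In particular $a_1+\dots+a_m\geq0$, and so $c:=a_m\geq0$.

Put $b_j=a_j-c$. Then $b_j\leq0$ for $j\leq m$ and $b_j\geq0$ for $j>m$, whence
\begin{equation}\label{l1}
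\sum_j|b_j|=1-2(a_1+\dots+a_m)-(d-2m)c\leq1.
\end{equation}
On the other hand,
\begin{align*}
d-1=d\sum_ja_j^2-\Big(\sum_ja_j\Big)^2
&=\sum_{i<j}(a_i-a_j)^2\\
&\leq\sum_{i<j}\big(|b_i|+|b_j|\big)^2
=(d-2)\sum_jb_j^2+\Big(\sum_j|b_j|\Big)^2.
\end{align*}
As $d\geq3$, the two estimates give
$$
\sum_jb_j^2\geq1\geq\sum_j|b_j|.
$$
This is only possible if one $b_j$ equals $\pm1$ and the others vanish. Thus $A=cI\pm p$ for some $p\in P_1(H)$. Moreover, equality holds in \eqref{l1}, so $(d-2m)c=0$.

If $A=cI+p$, then $\tr A=1$ gives $c=0$, and $A=p$. If $A=cI-p$, then $\tr A=1$ gives $c=2/d\neq0$. Hence $d=2m$, that is, $d=2n$, and $A=\frac1nI-p$.
\end{proof}

By \eqref{iso}, $\Phi$ is an isometry of the finite-dimensional space $F_s(H)$. It is therefore invertible, and $\Psi=\Phi^{-1}$ satisfies \eqref{iso} as well. For $q\in P_1(H)$ we get $\tr\Psi(q)=\tr\Psi(q)^2=1$ and
$$
\tr\Psi(q)P=\tr q\varphi(P)\in[0,1] \qquad (P\in P_n(H)).
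$$
So Lemma~\ref{eigen} applies to $\Psi(q)$. The compact sets $P_1(H)$ and $\frac1nI-P_1(H)$ are disjoint, because every element of the second has the eigenvalue $\frac1n-1<0$. Since $P_1(H)$ is connected and $\Psi$ is continuous, the same alternative of the lemma holds for all $q$.

In the first alternative, Theorem~\ref{W} gives a unitary or antiunitary operator $U$ with $\Psi(q)=UqU^*$ for all $q\in P_1(H)$. Writing $\varphi(P)$ as a sum of $n$ rank-one projections, we obtain
$$
P=\Psi(\varphi(P))=U\varphi(P)U^* \qquad (P\in P_n(H)).
$$
This is \eqref{regular} with $V=U^*$.

In the second alternative, $d=2n$ and $q\mapsto\frac1nI-\Psi(q)$ maps $P_1(H)$ into itself. This map preserves the transition probability, since
$$
\tr\big(\tfrac1nI-\Psi(p)\big)\big(\tfrac1nI-\Psi(q)\big)=\tfrac{d}{n^2}-\tfrac2n+\tr pq=\tr pq \qquad (p,q\in P_1(H)).
$$
Theorem~\ref{W} now gives $\Psi(q)=\frac1nI-UqU^*$ with $U$ unitary or antiunitary. Summing as before, we obtain $P=I-U\varphi(P)U^*$, which is \eqref{perpregular} with $V=U^*$.

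\subsection{The infinite-dimensional case}

Let $p,q\in P_1(H)$. Choose mutually orthogonal projections $R_1,R_2,\ldots\in P_{n-1}(H)$, all orthogonal to $p$. By \eqref{iso}, the operators $\Phi(R_k)$ form an orthogonal sequence of constant norm in $F_s(H)$, so $\tr q\Phi(R_k)\to0$ by Bessel's inequality. Since $p+R_k\in P_n(H)$, it follows that
$$
\tr q\Phi(p)=\lim_{k\to\infty}\tr q\varphi(p+R_k)\geq0.
$$
As $q$ was arbitrary, $\Phi(p)$ is positive. By \eqref{iso}, its eigenvalues sum to $1$, and so do their squares. Hence $\Phi(p)\in P_1(H)$.

Theorem~\ref{W}, applied to the restriction of $\Phi$ to $P_1(H)$, gives a linear or conjugate-linear isometry $V$ with $\Phi(p)=VpV^*$ for all $p\in P_1(H)$. By linearity, \eqref{regular} holds. \qed

\end{document}
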